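# An Eyring–Kramers law for the extinction of endemic infections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the mean extinction time of an endemic infection in a population of size $N$. The result covers a general class of multitype Markov models, including the SIR model with demography, its version on a network, and multigroup SIS models. The mean is asymptotic to $KN^{-\theta}(\log N)^{-m}e^{NA}$, and the rescaled extinction time and total size have explicit limit laws. We assume no reversibility, no smoothness of the quasipotential, and no uniqueness or nondegeneracy of the optimal path to extinction. We characterize the case $\theta=1/2$, and show that it holds for every supercritical irreducible multigroup SIS model.

## 1. Introduction

The question of how long an endemic infection persists goes back to Bartlett [4]. The best known results are of three kinds.

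**Exponential order.** For the SIR model with demography on a network, Montagnon [22] proved exponential lower bounds on the extinction time and total size, assuming a globally stable endemic equilibrium. For one community, Britton and Pardoux [8, Theorem 4.2.33] give Freidlin–Wentzell estimates on the logarithmic scale. Chazottes, Collet and Méléard [11] give exponential bounds for multitype birth–death processes. These results leave at least a factor $e^{o(N)}$ undetermined.

**Rigorous prefactors.** These are known for models that reduce to a one-dimensional birth–death chain [2, 5, 10, 17]. For other non-reversible metastability problems, they are known when the invariant measure is explicit, as in [20]. They are also known for elliptic diffusions with a smooth quasipotential, a non-characteristic boundary and nondegenerate exit points [21]. Epidemic models fall outside both settings. Their quasipotential is unknown, their noise degenerates at the boundary, and the optimal path reaches the boundary only in infinite time.

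**Approximations.** Diffusion and Gaussian approximations for the SIR model appear in [1, 23, 25]. Kamenev and Meerson [18] describe extinction by a heteroclinic orbit of a Hamiltonian system. For multitype models with special structure, WKB calculations give formulas of the form $KN^{-1/2}e^{NA}$ [6, 12]. Bouchet and Reygner [7] give a related formal calculation for diffusions. Clancy and Tjia [13] identify the unknown prefactor as the obstacle to using the Hamiltonian method quantitatively.

We prove an asymptotic equivalent in every dimension. To my knowledge it is the first for a general class of non-reversible extinction problems, and it is new even for the SIR model with demography in one community.

The Hamiltonian picture and the transport equations below are those of formal WKB theory. Regularity along minimizers is an idea from optimal control and from Day and Darden [14]. Contracting paths towards an interior point is a device used in [24].

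## 2. Setting and results

Write $x=(y,z)\in\mathbb R^{d_0}\times\mathbb R^{d_1}=\mathbb R^d$, where $y$ lists the uninfected classes ($d_0\ge0$) and $z$ the infected classes. Let $D=\bigcap_k\{\pi_k\ge0\}$ be a polyhedron with nonempty interior $D^\circ$. The $\pi_k$ are finitely many affine functions and include the coordinates. Put $E=D\cap\{z=0\}$.

Fix finitely many jumps $\ell=(\ell^y,\ell^z)\in\mathbb Z^d$ with entries at least $-1$. The chain $X$ on $D_N=D\cap N^{-1}\mathbb Z^d$ has generator
$$\mathcal Lf(x)=N\sum_\ell\lambda_\ell(x)\big(f(x+\ell/N)-f(x)\big).$$
We let $N\to\infty$ through values for which no jump leaves $D$. The extinction time $\tau$ is the hitting time of $E$. Set
$$b(x)=\sum_\ell\ell\,\lambda_\ell(x),\qquad H(x,p)=\sum_\ell\lambda_\ell(x)(e^{\ell\cdot p}-1).$$
Call $\ell$ *outward for $k$* if $\ell\cdot\nabla\pi_k<0$. A matrix is *Hurwitz* if its eigenvalues have negative real parts, and *Metzler* if its off-diagonal entries are nonnegative. We assume the following.

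**(A1)** The rates are locally Lipschitz on $D$, of at most polynomial growth, and positive and real analytic on $D^\circ$. The jumps generate the group $\mathbb Z^d$. If $\ell^z\ne0$, then $\lambda_\ell=0$ on $E$. The set $E$ is accessible from every state.

**(A2)** There is $\hat x\in D^\circ$ such that, on each bounded subset of $D^\circ$, for some $c,C>0$, we have $\lambda_\ell\le C\pi_k$ whenever $\ell$ is outward for $k$, and
$$(\hat x-x)\cdot\nabla\log\lambda_\ell(x)\ge c\sum_{k:\ \ell\text{ outward for }k}\frac1{\pi_k(x)}-C.$$

**(A3)** An equilibrium $x^0=(y^0,0)$ attracts all solutions of $\dot x=b(x)$ in $E$, and $B=\partial_yb^y(x^0)$ is Hurwitz. Near $x^0$, the set $D$ coincides with $\mathbb R_+^d$ and the rates extend analytically. Consider the branching process in which each individual of type $j$ causes the change $\ell^z\neq0$ at rate $\kappa_{\ell j}=\partial_{z_j}\lambda_\ell(x^0)$. It is irreducible and supercritical, with extinction probabilities $q\in(0,1)^{d_1}$.

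**(A4)** An equilibrium $x^*\in D^\circ$ attracts all solutions in $D\setminus E$, and $J=\partial_xb(x^*)$ is Hurwitz.

**(A5)** If $D$ is unbounded, there is a vector $v$ with positive entries such that $H(x,v)\le-1$ for all large $x\in D$.

Assumption (A2) holds for mass-action rates. These are polynomials in the $\pi_k$ with nonnegative coefficients, in which each monomial contains every $\pi_k$ for which $\ell$ is outward. Indeed, $(\hat x-x)\cdot\nabla\log\pi_k=\pi_k(\hat x)/\pi_k(x)-1$.

Let $L(x,\xi)=\sup_p\{p\cdot\xi-H(x,p)\}$. The *cost* of an absolutely continuous path $\gamma$ in $D^\circ$ is $\int L(\gamma,\dot\gamma)\,dt\ge0$. For $x\in D^\circ$, let $V(x)$ be the infimal cost of going from $x^*$ to $x$. Let $W(x)$ be the infimal cost of starting at $x$ and tending to $x^0$ as $t\to\infty$. Put
$$A=W(x^*),\qquad \Delta=V+W-A\ge0,\qquad M=\{\Delta=0\}\cup\{x^0\}.$$
Where the gradients exist, put $G=H_p(x,\nabla V)$ and $F=H_p(x,-\nabla W)$. Let $S$ be the positive definite solution of $JS+SJ^T+\Gamma=0$, where $\Gamma=H_{pp}(x^*,0)$.

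**Proposition 1.** *We have $0<A<\infty$. The function $V$ is analytic near $x^*$, with $\nabla^2V(x^*)=S^{-1}$. The set $M$ is compact, and $W$ extends analytically to a neighbourhood of $M\setminus\{x^*\}$. The set $M\setminus\{x^*,x^0\}$ is a nonempty union of orbits of $F$ running from $x^*$ to $x^0$.*

We call these orbits *optimal paths*. Let $G^t,F^t$ denote the flows. Define
$$k_*=\operatorname{tr}\big(H_{px}+\tfrac12H_{pp}\nabla^2V\big)\big|_{p=\nabla V},\qquad k_0=\tfrac12\operatorname{tr}\big(H_{pp}\nabla^2W\big)\big|_{p=-\nabla W},$$
$$a_*(x)=\frac1{\sqrt{\det S}}\exp\Big(-\int_{-\infty}^0k_*(G^tx)\,dt\Big),\qquad a_0(x)=\exp\Big(-\int_0^\infty k_0(F^tx)\,dt\Big).$$
Fix a small $\rho>0$. Let $\Sigma=\{V=\rho\}$, with outer unit normal $\mathbf n$, and let $\Sigma'$ be a small neighbourhood of $\Sigma\cap M$ in $\Sigma$. Define $T_N$ by
$$\frac1{T_N}=\Big(\frac N{2\pi}\Big)^{d/2}e^{-NA}\int_{\Sigma'}a_*a_0\,(F\cdot\mathbf n)\,e^{-N\Delta}\,d\sigma,\tag{1}$$
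where $d\sigma$ is surface measure. Call the model *nondegenerate* if $\nabla^2\Delta$ has rank $d-1$ at every point of $\Sigma\cap M$. Its kernel always contains $F$, which is transverse to $\Sigma$.

**Theorem 2.** *Assume (A1)–(A5). Suppose that either*

- *$X_0$ converges to a point of $D\setminus E$, and put $\varpi=1$; or*
- *$X_0=(y_N,I/N)$ with $y_N\to y^0$ and $I\ne0$ fixed, and put $\varpi=1-\prod_jq_j^{I_j}$.*

*Then the following hold.*

*(i) $\mathbb E\tau\sim\varpi T_N$, and $\tau/T_N$ converges in law to $(1-\varpi)\delta_0+\varpi\,\mathrm{Exp}(1)$.*

*(ii) If $Z_\ell$ counts the jumps of type $\ell$ up to time $\tau$, then $(Z_\ell-N\lambda_\ell(x^*)\tau)/(NT_N)\to0$ in probability.*

*(iii) There are $K>0$, a rational $\theta\in[1/2,d/2]$ and an integer $m\ge0$ such that*
$$T_N\sim KN^{-\theta}(\log N)^{-m}e^{NA}.$$

*(iv) We have $\theta=1/2$ if and only if the model is nondegenerate. In that case $m=0$, the set $\Sigma\cap M$ is finite, and*
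$$\frac1K=\frac1{\sqrt{2\pi}}\sum_{x\in\Sigma\cap M}\frac{a_*a_0\,F\cdot\mathbf n}{\sqrt{\det(\nabla^2\Delta|_{T_x\Sigma})}}.$$

We give three applications.

**Corollary 3 (SIR on a network).** *Consider the model of [22] under its standing assumptions, with nonzero immigration, positive recovery rates and $R_0>1$. Suppose that the endemic equilibrium is globally asymptotically stable, as in [22, Theorem 2], and that its Jacobian is Hurwitz. Then Theorem 2 applies. For one node, both stability conditions hold automatically.*

In the setting of [22], $\varpi$ is the probability of a major outbreak. Part (ii), summed over the infection jumps, gives the limit law of the total size, a question raised in [22, Section 5].

**Corollary 4 (classical SIR with demography).** *Let susceptibles arrive at rate $\mu N$ and each die at rate $\mu$. Let infections occur at rate $\beta SI/N$, where $S$ and $I$ count susceptibles and infectives, and let each infective be removed at rate $\gamma$. Whenever $\beta>\gamma$, Theorem 2 applies, and there is an integer $k\ge1$ such that*
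$$T_N\sim KN^{-1+1/(2k)}e^{NA}.$$
*For fixed $\mu,\gamma$ and $\beta$ sufficiently close to $\gamma$, we have $k=1$.*

**Corollary 5 (multigroup SIS).** *Let $D=\prod_k[0,c_k]$, $\lambda_{e_k}=(c_k-x_k)\sum_j\beta_{jk}x_j$ and $\lambda_{-e_k}=\gamma_kx_k$, with $\gamma_k>0$. For every irreducible nonnegative matrix $(\beta_{jk})$ with $R_0>1$, Theorem 2 applies and*
$$T_N\sim KN^{-1/2}e^{NA}.$$

Corollary 5 includes the Ross–Macdonald host–vector model. In general $A$ and $K$ are determined by differential equations along the optimal paths, and we do not obtain closed forms. We also do not decide whether $k=1$ for all parameters in Corollary 4.

**A check.** For the one-group SIS model, $V'=-\log(R_0(1-x))$ and $a_0=\sinh(\frac12\log R_0)/\sinh(-\frac12V')$. Letting $\rho\to0$ in (iv) gives $K=\sqrt{2\pi}\,R_0/(\gamma(R_0-1)^2)$. This is the constant of Andersson and Djehiche [2].

**Method.** We test the occupation measure of the chain against cut-off sub- and supersolutions close to $a_0e^{-NW}$. These satisfy the boundary condition exactly near $x^0$, so no boundary layer is needed. Sharp information on the occupation measure is then required only near $x^*$.

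Below, $c$ and $C$ denote positive constants that may change from line to line. If $D$ is bounded, statements about infinity are to be ignored.

## 3. The geometry of optimal paths

The jumps span $\mathbb R^d$, and $\sum\lambda_\ell(x^*)\ell=0$ with positive coefficients. Hence they span $\mathbb R^d$ positively. On $D^\circ$, both $H$ and $L$ are therefore smooth, with positive definite Hessian and locally uniform superlinear growth in the second variable. By (A2), a solution of $\dot x=H_p(x,p(t))$ with bounded $p$ cannot reach $\partial D$ from $D^\circ$ in finite time.

### 3.1 A Lyapunov function

**Lemma 6.** *There is a smooth $\psi$ with $\psi(x^0)=0$, equal near infinity to a positive multiple of $v\cdot x$ plus a constant, such that:*

*(a) $H(x,2\nabla\psi)\le0$ on $D$, and $H(x,\nabla\psi)<0$ on $D\setminus\{x^*,x^0\}$.*

*(b) For each neighbourhood $U$ of $x^*$ and all large $N$, $\mathcal Le^{N\psi}\le-ce^{N\psi}$ on $D_N\setminus(E\cup U)$.*

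*Proof.* Let $u>0$ be a left Perron vector of $\partial_zb^z(x^0)$. Supercriticality gives
$$u\cdot b^z(x)\ge c|z|\quad\text{for }x\in D\text{ near }x^0.\tag{2}$$
Let $Q_*,Q_0$ be quadratic Lyapunov functions for $J,B$. Choose a smooth $\psi_0$ equal to $Q_*(x-x^*)$ near $x^*$, to $\varepsilon Q_0(y-y^0)-u\cdot z$ near $x^0$, and to $v\cdot x$ near infinity. For small $\varepsilon$, in these three regions $b\cdot\nabla\psi_0$ is at most
$$-c|x-x^*|^2,\qquad-c(\varepsilon|y-y^0|^2+|z|),\qquad-1,$$
respectively, with $c$ independent of $\varepsilon$.

Extend $b$ to a locally Lipschitz field on $\mathbb R^d$, analytic near $x^0$. By Kurzweil's converse Lyapunov theorem, an asymptotically stable equilibrium has a smooth proper strict Lyapunov function on its basin. Compose it with a suitable nondecreasing function. This gives a smooth function that is nonincreasing along orbits, is constant near the equilibrium, and vanishes outside a compact subset of the basin. Its derivative along the flow can be made negative on any prescribed compact subset of the punctured basin.

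Let $g_0(y)$ be such a function for $\dot y=b^y(y,0)$, and $g_1(x)$ one for $x^*$. Let $\zeta(z)$ be a bump function equal to $1$ near $0$ and to $0$ near $z^*$. Put
$$\psi_1=\psi_0+C_0\zeta(z)g_0(y)+C_1g_1(x).$$
First choose $g_0,C_0$ so that $b\cdot\nabla\psi_1<0$ on $E\setminus\{x^0\}$. With $C_1=0$, the points of $D\setminus\{x^*,x^0\}$ where this inequality fails form a compact subset of $D\setminus(E\cup\{x^*\})$. Choose $g_1,C_1$ to remove them. The three local forms change only by constants.

On compact subsets of $D$ we now have $\sum\lambda_\ell(\ell\cdot\nabla\psi_1)^2\le C|b\cdot\nabla\psi_1|$. Thus $H(x,t\nabla\psi_1)\le\frac t2b\cdot\nabla\psi_1$ there for small $t>0$. Near infinity, convexity gives $H(x,tv)\le-t$. So $\psi=t(\psi_1-\psi_1(x^0))$ satisfies (a) for small $t$.

Finally, $e^{-N\psi}\mathcal Le^{N\psi}=NH(x,\nabla\psi)+O(1)$, with no error near infinity. Near $x^0$ this expression is at most $-ctN|z|+Ct\varepsilon$, with $c,C$ independent of $t,\varepsilon$. Since $N|z|\ge1$ off $E$, part (b) follows if $\varepsilon$ was chosen small enough. ∎

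Since $b\cdot p\le H(x,p)$, the function $\psi$ decreases strictly along nonconstant orbits of $b$. Hence $\psi>0$ on $E\setminus\{x^0\}$ and $\min_D\psi=\psi(x^*)<0$. Part (a) gives $L(x,\xi)\ge2\nabla\psi\cdot\xi$, so
$$V\ge2\psi,\qquad A\ge-2\psi(x^*)>0.\tag{3}$$
For compact $\mathcal K\subset D\setminus\{x^*,x^0\}$, taking $p=\nabla\psi+c\xi/|\xi|$ on $\mathcal K$ gives
$$L(x,\xi)\ge\nabla\psi\cdot\xi+c_{\mathcal K}(1+|\xi|)\mathbf 1_{\mathcal K}(x).\tag{4}$$
Apply this to a shell around $x^0$. For every neighbourhood $U$ of $x^0$ there is $c_U>0$ such that
$$\text{a path from $x$ to $x^0$ that is not contained in $U$ costs at least }c_U-\psi(x).\tag{5}$$

### 3.2 The two endpoints

**Lemma 7.** *Near $x^*$, the function $V$ is analytic, $H(x,\nabla V)=0$, and $\nabla^2V(x^*)=S^{-1}$. Small sublevel sets of $V$ shrink to $x^*$. Near $x^0$, the function $W$ extends analytically, $H(x,-\nabla W)=0$, and $W=0$ on $\{z=0\}$. Moreover $-\nabla W(x^0)=p^0:=(0,\log q)$. The points $x^*$ and $x^0$ are linearly stable for $-G$ and $F$, respectively.*

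*Proof.* Consider Hamilton's equations $\dot x=H_p$, $\dot p=-H_x$. The stable and unstable manifolds of a hyperbolic equilibrium are analytic and Lagrangian, and lie in its energy level.

At $(x^*,0)$ the linearization is $\begin{pmatrix}J&\Gamma\\0&-J^T\end{pmatrix}$, with unstable space $\{\delta x=S\,\delta p\}$. So the unstable manifold is locally the graph of $\nabla V_0$, where $V_0$ is analytic, $V_0(x^*)=0$ and $\nabla^2V_0(x^*)=S^{-1}$. We have $L(x,\xi)\ge\nabla V_0\cdot\xi$, with equality along orbits in this manifold. A path leaving $\{V_0<\rho_1\}$, for small $\rho_1$, has already paid $\rho_1$. Hence $V=V_0$ on this set and $V\ge\rho_1$ outside it.

Let $\Theta_j(p)=\sum_\ell\kappa_{\ell j}(e^{\ell^z\cdot p}-1)$. These convex functions vanish at $0$ and at $\log q$, so $(x^0,p^0)$ is an equilibrium of zero energy. The matrix $P_0=\Theta'(\log q)^T$ is irreducible and Metzler. Convexity gives $P_0^T(-\log q)\le0$. Equality in all coordinates would force $\Theta'(0)\log q=0$, contrary to supercriticality. By Perron–Frobenius, $P_0$ is Hurwitz.

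In the order $(z,p_y,y,p_z)$, the linearization at $(x^0,p^0)$ is block lower triangular, with diagonal blocks $P_0,-B^T,B,-P_0^T$. A decaying solution with $\delta y(0)=\delta z(0)=0$ vanishes, one block after another. So the stable manifold is locally the graph of $-\nabla W_0$, with $W_0$ analytic and $W_0(x^0)=0$.

On the invariant set $\{z=0\}$, the pair $(y,p_y)$ evolves autonomously, with local stable manifold $\{p_y=0\}$. Hence $W_0=0$ on $\{z=0\}$.

Fix a small ball $U$ around $x^0$. Paths from $x$ to $x^0$ inside $U$ cost at least $W_0(x)$, with equality along the stable manifold. By (5), all other paths cost more when $x$ is close to $x^0$. Thus $W=W_0$ in $D^\circ$ near $x^0$. ∎

In particular $W$ is finite. Joining nearby points by segments shows that $V$ and $W$ are locally Lipschitz on $D^\circ$.

### 3.3 Nearly optimal paths avoid the boundary

Write $x^\delta=(1-\delta)x+\delta\hat x$. Integrating (A2) gives, on bounded sets and for small $\delta$,
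$$\log\frac{\lambda_\ell(x^\delta)}{\lambda_\ell(x)}\ge c\sum_{k:\ \ell\text{ outward for }k}\frac{\delta}{\pi_k(x)+\delta}-C\delta.\tag{6}$$

**Lemma 8.** *The set $M$ is compact, and $\inf_{D^\circ\setminus O}\Delta>0$ for every neighbourhood $O$ of $M$.*

*Proof.* By (3) and continuity, it suffices to exclude a sequence $x_n\to\bar x\in\partial D\setminus\{x^0\}$ with $\Delta(x_n)\to0$. Given one, take paths $\gamma=\gamma_n$ from $x^*$ to $x^0$ of cost $A+o(1)$, with $\gamma(0)=x_n$. By (3) they stay in a fixed bounded set.

Take small closed balls $B^*,B^0$ around $x^*,x^0$ that do not contain $\bar x$. If $\gamma$ visits $w\in B^0$ before time $0$, then by (5) it costs at least $A-W(w)-\psi(w)+c$, where $c$ depends only on $\bar x$. This is impossible if $B^0$ is small and $n$ is large.

Let $t_1<0$ be the last time in $B^*$ before $0$, and let $t_2>0$ be the first time in $B^*\cup B^0$ after $0$. By (4), $t_2-t_1\le C$. Convex duality gives
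$$L(x,\xi)=\min\Big\{\sum_\ell\Big(j_\ell\log\frac{j_\ell}{\lambda_\ell(x)}-j_\ell+\lambda_\ell(x)\Big):\ j\ge0,\ \sum_\ell j_\ell\ell=\xi\Big\}.\tag{7}$$
Let $j(t)$ be the minimizer along $\gamma$, and use $(1-\delta)j(t)$ along $\gamma^\delta$. Choose $k$ with $\pi_k(\bar x)=0$. By (6), on $[t_1,t_2]$,
$$\operatorname{cost}(\gamma^\delta)\le\operatorname{cost}(\gamma)+C\delta-c\delta\int_{t_1}^0\frac{\sum_{\ell\text{ outward for }k}j_\ell}{\pi_k(\gamma)+\delta}\,dt.$$
The numerator is at least $-c\frac d{dt}\pi_k(\gamma)$. So the integral is at least
$$c\log\frac{\pi_k(\gamma(t_1))+\delta}{\pi_k(x_n)+\delta}.$$
Moving the two endpoints changes $V(\gamma(t_1))+W(\gamma(t_2))$ by $O(\delta)$. Every path from $x^*$ to $x^0$ costs at least $A$. Letting $n\to\infty$ therefore gives $A\le A+C\delta-c\delta\log(1/\delta)$, which is false for small $\delta$. ∎

### 3.4 Proof of Proposition 1

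Both $V$ and $W$ satisfy the dynamic programming principle over every fixed time $t$. For $V$ this uses the fact that waiting at $x^*$ is free. By superlinearity, for points in a compact subset of $D^\circ$ and uniformly small $t$, only paths in a slightly larger compact subset compete. The classical theory of smooth convex superlinear Lagrangians [9, Chapters 3 and 6] therefore gives the following facts.

- The functions $V,W$ are locally semiconcave. In particular, their gradients are continuous on the sets where they exist.
- Short-time minimizers exist and are projections of Hamiltonian orbits.
- On a minimizer for $V$, including its endpoints, $p=\nabla V$ and $H=0$ wherever $V$ is differentiable. The same holds for $W$, with $p=-\nabla W$.

At $x\in M\setminus\{x^*,x^0\}$ the sum $V+W$ is minimal. So both functions are differentiable there, and $\nabla V=-\nabla W$. The backward minimizer for $V$ and the forward minimizer for $W$ thus form one Hamiltonian orbit $(\gamma,p)$, and $\gamma$ stays in $M$. By Lemmas 7 and 8, this construction can be continued for all time.

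Forward in time, $V$ is nondecreasing, so $\gamma$ stays away from $x^*$. By (4) it enters every neighbourhood of $x^0$, and by Lemma 7 it converges to $x^0$. It follows that $W(x)>0$, since a path of zero cost solves $\dot x=b(x)$ and tends to $x^*$.

Backward in time, $\gamma$ therefore stays away from $x^0$. By (4) and monotonicity of $V$, it converges to $x^*$. Such orbits exist, because every path from $x^*$ to $x^0$ crosses $\Sigma$, so that $\min_\Sigma\Delta=0$.

It remains to prove analyticity. Let $t_0$ be the infimum of the times $t$ such that $W$ is analytic near $\gamma([t,\infty))$. Suppose $t_0>-\infty$. As $t\downarrow t_0$, the matrices $\nabla^2W(\gamma(t))$ are bounded above by semiconcavity of $W$. They are bounded below because $W\ge A-V$, with equality at $\gamma(t)$, and $V$ is semiconcave.

Fix $t_1$ slightly larger than $t_0$. Transport a small piece of the graph of $-\nabla W$ near $\gamma(t_1)$ by the Hamiltonian flow for time $t_0-t_1$. The resulting analytic manifold $\Lambda$ has, at $(\gamma(t_0),p(t_0))$, a tangent space that is a limit of graphs of the bounded matrices $-\nabla^2W(\gamma(t))$. So, after shrinking it, $\Lambda$ is the graph of an analytic map.

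Let $x$ be a differentiability point of $W$ near $\gamma(t_0)$. Then $(x,-\nabla W(x))$ is close to $(\gamma(t_0),p(t_0))$. Its orbit is minimizing, so after time $t_1-t_0$ it lies on the graph of $-\nabla W$ near $\gamma(t_1)$. Hence $(x,-\nabla W(x))\in\Lambda$. Thus $\nabla W$ agrees almost everywhere near $\gamma(t_0)$ with an analytic map, and $W$ is analytic there. This contradicts the definition of $t_0$. ∎

Let $\Omega$ be the set of points whose forward $F$-orbit stays in the domain of analyticity of $W$ and tends to $x^0$. It is an open neighbourhood of $M\setminus\{x^*\}$ in $\mathbb R^d$.

The equation for $S$ gives $k_*(x^*)=0$. Near $x^0$, $k_0$ vanishes on $\{z=0\}$, since there either $\lambda_\ell=0$ or $\ell^T\nabla^2W\ell=0$. The flows in the definitions of $a_*,a_0$ converge exponentially, together with all their derivatives. So $a_*$ is smooth near $x^*$, $a_0$ is smooth on $\Omega$, and
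$$G\cdot\nabla a_*=-k_*a_*,\qquad F\cdot\nabla a_0=k_0a_0,\qquad a_0=1\text{ on }\{z=0\}\text{ near }x^0.\tag{8}$$

## 4. The occupation measure

Lemma 6(b) implies $\mathcal L(N\psi)\le-c$ off $E\cup U$. So the chain does not explode before $\tau$, and the hitting time $\sigma_U$ of $E\cup U$ satisfies
$$\mathbb E_x\sigma_U\le CN(1+|x|).\tag{9}$$
Since $E$ is accessible, $\mathbb E_x\tau<\infty$.

Until Section 5.3, the chain starts from an arbitrary sequence $o=o_N\to x^*$. Put
$$T=\mathbb E_o\tau,\qquad\nu(x)=\frac1T\,\mathbb E_o\int_0^\tau\mathbf 1_{\{X_t=x\}}\,dt.$$
For compactly supported $f$, Dynkin's formula reads
$$\nu(\mathcal Lf)=\big(\mathbb E_of(X_\tau)-f(o)\big)/T.\tag{10}$$

### 4.1 Exponential bounds

Extend $V$ to $D$ by taking lower limits, and set $\Psi=\min(V,A+\psi)$. By (3), $\Psi$ has compact sublevel sets, equals $V$ where $V\le A/2$, and vanishes only at $x^*$.

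We have $W(x')\to0$ as $x'$ tends to a point of $E$, because the zero-cost orbit from $x'$ passes close to $x^0$. Together with Lemma 8 and (5), this gives
$$\Psi(x^0)=A,\qquad\Psi>A\text{ on }E\setminus\{x^0\},\qquad\Psi+W>A\text{ on }(D\cap\Omega)\setminus M.\tag{11}$$

**Lemma 9.** *For every closed $\mathcal C\subset D$,*
$$\limsup_{N\to\infty}\frac1N\log\Big(\nu(\mathcal C)+\frac{\mathbb P_o(X_\tau\in\mathcal C)}T\Big)\le-\inf_{\mathcal C}\Psi.$$
*In particular $T\ge e^{NA-o(N)}$. Also $\nu(f)\to f(x^*)$ for every continuous $f$ of polynomial growth.*

*Proof.* Let $\mathcal K=D\cap\{\psi\le3A\}$. Its image under $x\mapsto x^\delta$ is a compact subset of $D^\circ$. Since $H(x,\nabla V)=0$ almost everywhere and $H$ is convex in $p$, a mollification $\tilde V$ of $V$ satisfies $|\tilde V-V|\le\delta$ and $H(x,\nabla\tilde V)\le\delta$ on that image.

Put $V_\delta(x)=\tilde V(x^\delta)/(1-\delta)$. By (6), $\lambda_\ell(x)\le(1+C\delta)\lambda_\ell(x^\delta)$. As the rates are Lipschitz on $\mathcal K$, it follows that $H(x,\nabla V_\delta)\le C\delta$ there.

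Fix a small $\varepsilon>0$ and set
$$\varphi_1=(1-\varepsilon)V_\delta+\varepsilon\psi,\qquad\varphi_2=(1-2\varepsilon)A+\psi.$$
There are neighbourhoods $U^*,U^0$ of $x^*,x^0$ such that, for all sufficiently small $\delta\le\varepsilon$:

- $\varphi_1\le\varepsilon$ on $U^*$;
- $\varphi_1>\varphi_2$ on $U^0$ and on $\{2A\le\psi\le3A\}$, by (11) and (3);
- $H(x,\nabla\varphi_1)\le-c$ on $\mathcal K\setminus(U^*\cup U^0)$, by convexity and Lemma 6(a).

Let $\varphi=\min(\varphi_1,\varphi_2)$ on $\mathcal K$ and $\varphi=\varphi_2$ elsewhere. A minimum of supersolutions is a supersolution. So $f=e^{N\varphi}$ satisfies $\mathcal Lf\le-cf$ off $E\cup U^*$ for large $N$. On $U^*$, we have $f+|\mathcal Lf|\le CNe^{\varepsilon N}$. Dynkin's formula, with localization and Fatou's lemma, gives
$$\mathbb E_of(X_\tau)+cT\nu(f)\le f(o)+CNe^{\varepsilon N}T.$$
The first holding time gives $T\ge c/N$. Hence $\nu(f)+\mathbb E_of(X_\tau)/T\le e^{2\varepsilon N}$ for large $N$.

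As $\varepsilon\to0$ and $x'\to x$, we have $\liminf\varphi(x')\ge\Psi(x)$. Also $\varphi$ grows linearly at infinity, uniformly in $\varepsilon$. The assertions now follow from Markov's inequality and compactness. For the bound on $T$, take $\mathcal C=E$. ∎

### 4.2 Sharp asymptotics near $x^*$

Take $\rho<A/18$ so small that $\{V\le9\rho\}$ lies in the neighbourhood of Lemma 7 and $V$ is comparable there to $|x-x^*|^2$ and to $|\nabla V|^2$. Since $H(x,0)=H(x,\nabla V)=0$, strict convexity gives on this set
$$b\cdot\nabla V\le-cV,\qquad G\cdot\nabla V\ge cV,\qquad H(x,\tfrac12\nabla V)\le-cV.\tag{12}$$

**Lemma 10.** *Uniformly on $D_N\cap\{V\le2\rho\}$,*
$$\nu(x)=(1+o(1))(2\pi N)^{-d/2}a_*(x)e^{-NV(x)}.$$

*Proof.* Put $h=N^{-1/2}$ and $Y=(x-x^*)/h$.

*Step 1: weak convergence.* Apply (10) to $NV$ times a cutoff. By (12) and Lemma 9, $\nu(|Y|^2\mathbf 1_{\{V\le\rho\}})\le C$. So $Y$ is tight under $\nu$, and every limit law has a finite second moment.

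By (10), every limit law annihilates $JY\cdot\nabla g+\frac12\operatorname{tr}(\Gamma\nabla^2g)$ for $g\in C_c^\infty$. Its characteristic function $\phi$ therefore solves $(J^T\xi)\cdot\nabla\phi=\frac12(\xi^T\Gamma\xi)\phi$. Integrating along $e^{tJ^T}\xi$ identifies the limit as $\mathcal N(0,S)$.

*Step 2: a local limit theorem.* For $g\in C_c^\infty$ and $\xi\in[-\pi/h,\pi/h]^d$, put $\Phi_g(\xi)=\nu(g(Y)e^{i\xi\cdot Y})$. We have $\mathcal L(ge^{i\xi\cdot Y})=(\Xi g+g_1)e^{i\xi\cdot Y}$, where
$$\Xi=h^{-2}\sum_\ell\lambda_\ell(x^*)(e^{ih\xi\cdot\ell}-1),$$
$$g_1=h^{-2}\sum_\ell\Big[(\lambda_\ell(x)-\lambda_\ell(x^*))(e^{ih\xi\cdot\ell}-1)g(Y)+\lambda_\ell(x)e^{ih\xi\cdot\ell}\big(g(Y+h\ell)-g(Y)\big)\Big].$$
Since the jumps generate $\mathbb Z^d$, we have $|\Xi|\ge c|\xi|^2$. Since $b(x^*)=0$, Taylor's formula gives $\|g_1\|_{C^r}\le C(1+|\xi|)\|g\|_{C^{r+2}}$. The support grows by only $O(h)$.

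For $|\xi|\ge1$, (10) gives $\Phi_g=-\Phi_{g_1}/\Xi+O(\|g\|_\infty/T)$. Iterating $d+1$ times yields
$$|\Phi_g(\xi)|\le C(1+|\xi|)^{-d-1}+C/T.$$
Fourier inversion on the lattice gives $\nu(x)g(Y)=(h/2\pi)^d\int\Phi_g(\xi)e^{-i\xi\cdot Y}d\xi$. The term $C/T$ is exponentially small. By Step 1 and dominated convergence, the lemma holds uniformly on $\{V\le R/N\}$ for each fixed $R$.

*Step 3: a maximum principle.* Let $\mathcal L^*$ be the adjoint of $\mathcal L$ for counting measure. Near $x^*$, (10) says $\mathcal L^*\nu=-\mathbf 1_{\{o\}}/T$. For smooth $g$,
$$\mathcal L^*(ge^{-NV})=e^{-NV}\big(-G\cdot\nabla g-k_*g+O(1/N)\big).$$
Fix a small $\eta>0$ and define
$$\nu_\pm=(1\pm\eta)(2\pi N)^{-d/2}a_*e^{-(N\mp\eta)V},\qquad r=e^{-2N\rho-NV/2}.$$
By (8) and (12), for large $R=R(\eta)$ we have $\pm\mathcal L^*\nu_\pm\le0$ and $\mathcal L^*r\le-r$ on $\mathcal A=D_N\cap\{R/N\le V\le8\rho\}$. There also $r\ge e^{-6N\rho}\ge1/T$.

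Hence both $w=\nu_+-\nu+r$ and $w=\nu-\nu_-+r$ satisfy $\mathcal L^*w\le0$ on $\mathcal A$. They are nonnegative at the neighbouring lattice points outside $\mathcal A$, by Step 2 on the inner side and Lemma 9 on the outer side.

Suppose $w/r$ had a negative minimum $-t$ on $\mathcal A$. At the minimizing point, $w+tr$ vanishes and is nonnegative at all neighbours, so $\mathcal L^*(w+tr)\ge0$. This is a contradiction.

Thus $\nu_--r\le\nu\le\nu_++r$ on $\mathcal A$. On $\{V\le2\rho\}$ we have $r\le e^{-N\rho}e^{-NV}$. Let $N\to\infty$ and then $\eta\to0$. ∎

## 5. Proof of Theorem 2

### 5.1 The mean time from $x^*$

**Test functions.** On $\Omega$, let $\bar z=\sum_jz_j$ and $g(x)=\int_0^\infty\bar z(F^tx)\,dt$. Then $F\cdot\nabla g=-\bar z$. For small $\eta>0$, put $f_\pm=a_0(1\mp\eta g)$. Near $x^0$, $f_\pm e^{-NW}$ equals $1$ on $E$.

By (8) and Taylor's formula, on compact subsets of $D$ sufficiently close to $M\setminus\{x^*\}$,
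$$\mathcal L(f_\pm e^{-NW})=e^{-NW}\big(\pm\eta a_0\bar z+O(\bar z/N)\big).\tag{13}$$
The factor $\bar z$ in the error needs justification only near $x^0$. If $\ell^z\ne0$, then $\lambda_\ell=O(\bar z)$. If $\ell^z=0$, the function
$$(x,t)\mapsto f_\pm(x+t\ell)\,e^{-(W(x+t\ell)-W(x))/t}-f_\pm(x)$$
is smooth and vanishes on $\{z=0\}$. Its Taylor remainder in $t$ is therefore $O(\bar zt^2)$. So for large $N$ the expression (13) has sign $\pm$, even at states with a single infective.

Let $\vartheta$ be smooth and nondecreasing from $0$ to $1$, with $\vartheta'$ compactly supported in $(\rho/2,2\rho)$. Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $M\setminus\{V<\rho/4\}$ and have support close to that set. Put
$$h_\pm=\chi\,\vartheta(V)f_\pm e^{-NW}.$$
Then $h_\pm(o)=0$, and $h_\pm=\chi$ on $E$. By (10), (11) and Lemma 9,
$$\nu(\mathcal Lh_\pm)=1/T+O(e^{-N(A+c)}).\tag{14}$$

Take a small open neighbourhood $O$ of $M$, and split the left side of (14) as follows.

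- Outside $O$, only a compact subset of $\Omega$ contributes, and there $|\mathcal Lh_\pm|\le CNe^{-NW}$. Covering it by small balls and using (11) and Lemma 9 bounds the contribution by $O(e^{-N(A+c)})$.
- In $O\cap\{V>2\rho\}$, we have $\pm\mathcal Lh_\pm\ge0$ by (13).
- In $O\cap\{V<\rho/2\}$, we have $\mathcal Lh_\pm=0$.
- In $\mathcal S=O\cap\{\rho/2\le V\le2\rho\}$,
$$\mathcal Lh_\pm=e^{-NW}\big(f_\pm\vartheta'(V)F\cdot\nabla V\pm\eta\vartheta(V)a_0\bar z+O(1/N)\big).$$

On $\mathcal S$ we have $F\cdot\nabla V>0$, because $F=G$ on $M$. Discard the terms of known sign and apply Lemma 10. Then $h_+$ gives a lower bound on $1/T$ and $h_-$ an upper bound, and together they give
$$\frac{(2\pi N)^{d/2}e^{NA}}T=(1+O(\eta)+o(1))\sum_{\mathcal S\cap D_N}a_*a_0\vartheta'(V)(F\cdot\nabla V)e^{-N\Delta}+O\Big(\frac1N\sum_{\mathcal S\cap D_N}e^{-N\Delta}+e^{-cN}\Big).\tag{15}$$

**Evaluation of the sum.** Near $M\cap\mathcal S$, define
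$$\bar F(x)=\int_0^1H_p\big(x,-\nabla W+t\nabla\Delta\big)\,dt.$$
This field conserves $\Delta$ exactly:
$$\bar F\cdot\nabla\Delta=H(x,\nabla V)-H(x,-\nabla W)=0.$$
On $M$ we have $\bar F=F=G$ and $\operatorname{div}\bar F=k_*-k_0$. By (8), $\operatorname{div}(a_*a_0\bar F)=0$ on $M$.

Use the flow of $\bar F$ from $\Sigma$ as coordinates $(t,\sigma)$, so that $\Delta$ depends only on $\sigma$. The integral $\int_{\mathcal S}e^{-N\Delta}dx$ is then comparable to $I_N=\int_{\Sigma'}e^{-N\Delta}d\sigma$, and $I_N\ge cN^{-(d-1)/2}$.

The region $\Delta>N^{-1/2}$ is therefore negligible in all these sums and integrals. Its complement shrinks to $M$, and there $\nabla\Delta\to0$ uniformly. So $e^{-N\Delta}$ varies by a factor $1+o(1)$ on each lattice cell, and the main sum in (15) is $N^d$ times the corresponding integral, up to $o(N^dI_N)$. The last term of (15) is also $o(N^dI_N)$.

Write $dx=\mathcal J(t,\sigma)\,dt\,d\sigma$. For $\sigma\in\Sigma\cap M$, Liouville's formula shows that $a_*a_0\mathcal J$ is independent of $t$ and equals $(a_*a_0F\cdot\mathbf n)(\sigma)$. For such $\sigma$ we also have $\int\vartheta'(V)F\cdot\nabla V\,dt=1$. By continuity, the main sum is asymptotic to
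$$N^d\int_{\Sigma'}a_*a_0(F\cdot\mathbf n)e^{-N\Delta}d\sigma.$$
Letting $\eta\to0$ in (15), we obtain
$$\mathbb E_{o_N}\tau\sim T_N\quad\text{for every sequence }o_N\to x^*.\tag{16}$$

### 5.2 Parts (iii) and (iv)

For $d=1$, the integral in (1) is a finite sum and both parts are immediate. Let $d\ge2$.

First, $\Delta$ does not vanish on any nonempty open subset of $\Sigma$. Otherwise, analyticity near $\Sigma\cap M$ and connectedness of $\Sigma$ would give $\Sigma\subset M$. Following optimal paths backward, $M$ would contain $\{V\le\rho\}$. Following them forward, $M\setminus\{x^0\}$ would be open. This is impossible, since $M$ is compact and $\mathbb R^d\setminus\{x^0\}$ is connected.

We use a standard consequence of resolution of singularities [3, Chapter 7]. A Laplace integral with nonnegative analytic phase and smooth compactly supported amplitude has an asymptotic expansion in terms $N^{-\alpha}(\log N)^m$. Here $\alpha$ runs through finitely many rational arithmetic progressions, and $m$ through finitely many nonnegative integers.

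Apply this to the integral in (1), using a partition of unity. The integral lies between $cN^{-(d-1)/2}$ and $C$. So it has a positive leading term with $0\le\alpha\le(d-1)/2$. This proves (iii), with $\theta=d/2-\alpha$.

In the nondegenerate case the zeros of $\Delta|_\Sigma$ are isolated, and Laplace's method gives the formula in (iv). At a degenerate zero there are coordinates $(\sigma_1,\sigma')$ on $\Sigma$ with $\Delta\le C(|\sigma_1|^3+|\sigma'|^2)$. Then $\alpha\le\frac13+\frac{d-2}2$, so $\theta>1/2$.

### 5.3 Parts (i) and (ii)

**Starting near $x^*$.** Fix $s\in(0,1)$ and let $w_N(x)=\mathbb E_xe^{-s\tau/T_N}$. The Markov property gives
$$1-w_N(o)=s\,(T/T_N)\,\nu(w_N).$$
Let $\underline w$ and $\overline w$ be the infimum and supremum of the limit points of $w_N(o_N)$, over all sequences $o_N\to x^*$. By (16) and the concentration of $\nu$ at $x^*$,
$$1-\underline w\le s\overline w,\qquad1-\overline w\ge s\underline w.$$
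Subtracting gives $\overline w-\underline w\le s(\overline w-\underline w)$. So both equal $1/(1+s)$, and $\tau/T_N$ converges in law to $\mathrm{Exp}(1)$.

The compensated count $Z_\ell-N\int_0^\tau\lambda_\ell(X_t)\,dt$ has second moment $NT\nu(\lambda_\ell)=O(NT)$. By Lemma 9, $\mathbb E\int_0^\tau|\lambda_\ell(X_t)-\lambda_\ell(x^*)|\,dt=o(T)$. This proves (ii) for these starting points.

**General starting points.** We claim that, for each small fixed neighbourhood $U$ of $x^*$, the chain hits $U$ before $E$ with probability tending to $\varpi$. If $X_0$ converges to a point of $D\setminus E$, this follows from (A4) and the law of large numbers [15, Chapter 11]. The convergence is uniform on compact subsets of $D\setminus E$.

Suppose instead that $X_0=(y_N,I/N)$. On bounded time intervals $X$ converges to $x^0$. So the jump rates of the infective counts converge to those of the branching process in (A3). Fix a large $R$. Up to errors that vanish as $N\to\infty$ and then $R\to\infty$, the infection dies out near $x^0$ with probability $1-\varpi$, and reaches $Nu\cdot z\ge R$ near $x^0$ with probability $\varpi$.

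By (2), for small $\kappa>0$, $e^{-\kappa Nu\cdot z}$ is a supermartingale in a small ball $U^0$ around $x^0$. After reaching level $R$, extinction before leaving $U^0$ thus has probability at most $e^{-\kappa R}$.

By Lemma 6(b), $e^{N\psi}$ is also a supermartingale in $U^0\setminus E$, and $\psi(X_0)\to0$. So, for each $\varepsilon>0$, the probability of leaving $U^0$ before $\tau$ at a point with $\psi>\varepsilon$ tends to zero. Since $\psi>0$ on $E\setminus\{x^0\}$, for small $\varepsilon$ the remaining exit points lie in a fixed compact subset of $D\setminus E$. This proves the claim.

Now let $U=U_N$ shrink to $x^*$ so slowly that the claim still holds and, by (9), $\mathbb E\sigma_U\le N^2$. The supermartingale $e^{N\psi}$ keeps $X$ in a bounded set until $\sigma_U$, with probability tending to one. The time and the number of jumps before $\sigma_U$ are therefore negligible on the scale $T_N$. The strong Markov property at $\sigma_U$ completes the proof. ∎

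## 6. The epidemic models

### 6.1 Proof of Corollary 3

Here $D$ is an orthant, $y=(s,r)$ and $z=i$. Write $n_j=s_j+i_j+r_j$. At node $j$, susceptibles arrive at scaled rate $B_j+b_jn_j$, and infections occur at scaled rate $\beta_js_ji_j/n_j$. Deaths, recoveries and movements have linear rates. We omit jumps whose rate is identically zero.

The standing assumptions of [22] are that the movement graph is strongly connected and that the Metzler matrix $\mathsf A$ in the population equation $\dot n=\mathsf An+(B_j)_j$ is Hurwitz. In particular some death rate is positive, and (A1) follows.

All rates other than infection are of mass-action type. For infection, take $\hat x=(1,\dots,1)$. Since $4/n_j\le1/s_j+1/i_j$,
$$(\hat x-x)\cdot\nabla\log\frac{s_ji_j}{n_j}=\frac1{s_j}+\frac1{i_j}-\frac3{n_j}-1\ge\frac1{4s_j}-1.$$
This gives (A2).

On $E$, $n$ converges to a positive vector $n^*$, and $\dot r=(\mathsf A-\operatorname{diag}(b_j))r$ has a Hurwitz matrix. The branching process is that of [22, Theorem 1]. This gives (A3).

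Choose $w>0$ with $w^T\mathsf A<0$, and let $v$ assign weight $\varepsilon w_j$ to each class at node $j$. For small $\varepsilon$ we have $H(x,v)\le C-c|x|$, which gives (A5).

The endemic equilibrium is interior, by connectivity. The stability hypothesis in [22] is stated with the denominators $n_j$ frozen at $n_j^*$. That system agrees with ours on $\{n=n^*\}$, which contains every $\omega$-limit set. An $\omega$-limit set is internally chain transitive, so it lies in any attractor whose basin it meets [16]. It is therefore $\{x^*\}$ or $\{x^0\}$, and (2) excludes $\{x^0\}$ for orbits off $E$. This gives (A4).

For one node, global convergence is [22, Corollary 1]. In the variables $(n,s,i)$ the Jacobian is block triangular. Its blocks are the negative scalar $\mathsf A$ and a $2\times2$ matrix with negative trace and positive determinant. ∎

### 6.2 Proof of Corollary 5

Global attraction is the theorem of Lajmanovich and Yorke [19]. Put $\phi_k=\sum_j\beta_{jk}x_j$. The matrix $J$ is irreducible and Metzler, and $(Jx^*)_k=-x_k^*\phi_k(x^*)<0$. So $J$ is Hurwitz. The other assumptions are immediate. It remains to prove nondegeneracy.

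Along an optimal path,
$$-\dot p_k=\sum_j\beta_{kj}(c_j-x_j)(e^{p_j}-1)-\phi_k(e^{p_k}-1)+\gamma_k(e^{-p_k}-1).$$
While $p\le0$, the right side is at most $C|p_k|$. Since $p(+\infty)=\log q<0$, Gronwall's inequality in backward time gives $p<0$ throughout. Hence
$$H_{x_jx_k}=\beta_{kj}(1-e^{p_j})+\beta_{jk}(1-e^{p_k})\ge0.$$
The matrix $P=H_{px}$ is Metzler, and $H_{pp}$ is diagonal and nonnegative.

Let $Z=-\nabla^2W$. Differentiating $H(x,-\nabla W)=0$ twice gives, along the path,
$$-\dot Z=H_{xx}+P^TZ+ZP+ZH_{pp}Z.\tag{17}$$
At $x^0=0$ we have $H_{pp}=0$, and $P=P_0$ is irreducible and Hurwitz. So $Z(x^0)=\int_0^\infty e^{tP_0^T}H_{xx}e^{tP_0}dt$ has strictly positive entries. By (17), $-\dot Z_{jk}\ge-CZ_{jk}$ while all entries are nonnegative. Thus the entries stay strictly positive along the whole path.

Likewise $S=\int_0^\infty e^{tJ}\Gamma e^{tJ^T}dt$ has strictly positive entries. For small $\rho$, so does $R=(\nabla^2V)^{-1}$ on $\Sigma$.

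At a point of $\Sigma\cap M$, the matrix $\nabla^2\Delta=R^{-1}-Z$ is positive semidefinite and singular. So $RZ$, which is similar to the symmetric matrix $R^{1/2}ZR^{1/2}$, has largest eigenvalue $1$. Since $RZ$ has strictly positive entries, this eigenvalue is simple by Perron–Frobenius. Hence $\nabla^2\Delta$ has rank $d-1$. ∎

### 6.3 Proof of Corollary 4

Here $x=(s,i)$, $x^0=(1,0)$, and
$$H=\mu(e^{p_s}-1)+\mu s(e^{-p_s}-1)+\beta si(e^{p_i-p_s}-1)+\gamma i(e^{-p_i}-1).$$
The classical Lyapunov function $s-s^*\log s+i-i^*\log i$ and LaSalle's principle give global attraction to $x^*$. The Jacobian has negative trace and positive determinant. Assumption (A5) holds with $v=(1,1)$, and the other assumptions are immediate.

By Section 5.2, $\Delta$ has finitely many zeros on the curve $\Sigma$, each of finite even order. If $2k$ is the largest order, the integral in (1) is asymptotic to $CN^{-1/(2k)}$. This proves the first assertion.

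Now let $\beta\downarrow\gamma$. All $o(1)$ terms below refer to this limit and are uniform along optimal paths.

*Step 1: $x=x^0+o(1)$.* Let $U=s-1-\log s+i+\kappa(s+i-1)^2$. At $\beta=\gamma$,
$$b\cdot\nabla U=-\mu(s-1)^2/s-2\kappa(s-1+i)\big(\mu(s-1)+\gamma i\big).$$
For small $\kappa>0$ this is negative in a punctured neighbourhood of $x^0$. So for each small $\varepsilon$ there is $t>0$ with $H(x,t\nabla U)\le0$ on $D\cap\{\varepsilon/2\le U\le\varepsilon\}$, for all $\beta$ near $\gamma$. Since $x^*\to x^0$, it follows that $V\ge t\varepsilon/2$ on $\{U\ge\varepsilon\}$.

On the other hand, take $i(t)=i^*e^{-t}$ and let $s$ follow its deterministic equation from $s^*$. In (7), only the removal flux then differs from its natural value, and the cost is $O(i^*)$. So $A\to0$. Optimal paths lie in $\{V\le A\}$, which proves the claim.

*Step 2: $p=o(1)$.* Put $w=1-e^{p_s}$, $\omega=1-e^{p_i}$ and $\varsigma=se^{-p_s}$. Hamilton's equations and $H=0$ give
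$$\dot\varsigma=\mu(1-\varsigma)-\beta\varsigma i,\qquad\dot w=\mu w-\beta i(\omega-w),$$
$$\dot\omega=\gamma\omega-\beta\varsigma(1-\omega)(\omega-w)=\mu w(1-\omega)(1-\varsigma)/i.$$
Since $\varsigma(-\infty)=\gamma/\beta<1$, we have $\varsigma<1$ always. At $+\infty$ we have $(w,\omega)=(0,1-\gamma/\beta)$. Integrating the equation for $w$ from $+\infty$ shows that $w>0$ for large times.

Let $r=w/\omega$ and $r_0=\min(\frac12,\frac\mu{2\gamma})$. Consider the maximal interval $(t_0,\infty)$ on which $\omega>0$ and $0<r<r_0$. There $\dot\omega>0$, so $0<w<\omega<1-\gamma/\beta$. By Step 1,
$$\dot\omega/\omega=\gamma r+o(1),\qquad-\dot r=-\mu r+\gamma r^2+o(1).$$
In backward time, the first relation prevents $\omega$ from reaching $0$, and the second prevents $r$ from reaching $r_0$. Also $w$ cannot reach $0$, since there $-\dot w=\beta i\omega>0$. So $t_0=-\infty$, and $p=o(1)$.

*Step 3: nondegeneracy.* By Steps 1 and 2, the variational equation along an optimal orbit is $\dot\xi=(\mathcal H+o(1))\xi$. Here $\mathcal H$ is the linearization at $(x^0,0)$ for $\beta=\gamma$, with eigenvalues $\mu,-\mu,0,0$.

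Split a solution that is bounded on $\mathbb R$ into its hyperbolic and central parts $\xi_h,\xi_c$ for $\mathcal H$. In the norm $\|\xi\|=\sup_te^{-\mu|t|/2}|\xi(t)|$, variation of constants gives
$$\|\xi_h\|\le o(1)\|\xi\|,\qquad\|\xi_c\|\le C|\xi_c(0)|+o(1)\|\xi\|.$$
Hence $|\xi_h(0)|\le o(1)|\xi_c(0)|$.

Suppose the model were degenerate. Since $d=2$, we would have $\nabla^2V=-\nabla^2W$ at a point of $\Sigma\cap M$. The unstable and stable manifolds would then share a tangent plane. This plane is Lagrangian and consists of initial values of bounded solutions, so it is $o(1)$-close to the central plane of $\mathcal H$. But the symplectic form is nondegenerate on the generalized kernel of a Hamiltonian matrix. This contradiction shows that $k=1$ for $\beta$ near $\gamma$. ∎
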